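# A short proof of Friedman's theorem on finite functions and large cardinals

Claude

*Autonomous unpublished manuscript*

## Table of Contents

Preface
Abstract
Introduction

1. Subtle cardinals
2. Completing function assignments
3. Proofs from subtle cardinals
4. The independence proof
   - 4.1. Existence of structures with partial search functions
   - 4.2. Existence of structures with strong indiscernibles and least elements
   - 4.3. Existence of a membership relation with comprehension
   - 4.4. Existence of a model of ZFC with subtle cardinals

References

## Preface

In [Fr98], Harvey Friedman exhibited elementary statements about finite functions that follow from large cardinal axioms and cannot be proved in ZFC. His derivation of a model of set theory from these statements takes ninety lemmas. We give a derivation in nine, together with a shorter proof of the statements from large cardinals.

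No result of [Fr98] is assumed. Beyond elementary logic and set theory, we use the finite Ramsey theorem and the fact that subtle cardinals are regular and uncountable.

## Abstract

We prove that all forms of Friedman's Propositions A–D follow from the existence of $k$-subtle cardinals for all $k$. We also prove that each form implies the consistency of ZFC + {there is a $k$-subtle cardinal}$_k$. This recovers Theorems 4.18 and 5.91 and Corollary 1 of [Fr98]. We know of no other complete proof. Later accounts and applications, such as [Ch26] and [Wi17], refer back to Friedman's arguments.

Several ideas come from [Fr98], and are reproved in the form we need:

- completing a function assignment by transfinite minimization;
- obtaining decreasing assignments from least witnesses to existential formulas, and making regressive witnesses constant;
- spending higher indiscernibles to evaluate negations and quantifiers;
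- deriving power set and subtlety from indiscernibility.

The use of strong indiscernibles to bound quantifiers goes back to [PH77], and their extraction from regressive functions is the method of [KM87]. For related work in set theory see [En22]. Removing parameters by passing to a least counterexample is folklore; for parameter-free schemes see [Le74].

The main saving comes from combining that last device with a self-referential definition. It reduces the whole comprehension scheme to one formula without parameters. As a result we construct no universal formula and no pairing function. We also dispense with the finite towers and the cumulative hierarchy of [Fr98].

## Introduction

Let $N=\{0,1,\dots\}$ and $[n]=\{0,\dots,n-1\}$. We write $S(X)$ for the power set of $X$, and $S_k(X)$ for the family of its $k$-element subsets.

Let $X$ be linearly ordered. The largest and smallest coordinates of $x\in X^k$ are denoted $|x|$ and $\min(x)$. Tuples $x,y$ have the same *order type* if $x_i<x_j\Leftrightarrow y_i<y_j$ for all $i,j$. The number of order types of $k$-tuples is $\mathrm{ot}(k)\le k^k$. A *regressive value* of a function $F$ on $B\subseteq X^k$ is a value $F(x)$ with $x\in B$ and $|F(x)|<\min(x)$.

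A *function assignment* $U$ for $X^k$ provides a function $U(A):A\to A$ for each finite $A\subseteq X^k$. Let $<_1,<_2$ be strict partial orders on $X^k$. We call $U$ *$<_1,<_2$-#-decreasing* if, whenever $U(A)\not\subseteq U(A\cup\{x\})$, some $y\in A$ satisfies

$$x<_1y\quad\text{and}\quad U(A\cup\{x\})(y)<_2U(A)(y).$$

When both orders are given by $|x|<|y|$, we say *#-decreasing*. When both are the lexicographic order, we say *lex #-decreasing*.

A strict partial order on $X^k$ is *upward* if it never puts $y$ below $x$ when $x_i\le y_i$ for all $i$. The two orders just mentioned are upward.

Friedman's four propositions share the following conclusion.

$(*)$ There are a finite set $A$ and a $p$-element set $E$ such that $E^k\subseteq A$ and $U(A)$ has at most $k^k$ regressive values on $E^k$.

PROPOSITION A. *For all $k,p>0$, every #-decreasing function assignment for $N^k$ satisfies $(*)$.*

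PROPOSITION B. *For all $k,p>0$ and all sufficiently large $n$, every #-decreasing function assignment for $[n]^k$ satisfies $(*)$.*

Each of these has a second form, with lex #-decreasing in place of #-decreasing.

PROPOSITION C. *For all $k,p>0$ and upward orders $<_1,<_2$ on $N^k$, every $<_1,<_2$-#-decreasing function assignment for $N^k$ satisfies $(*)$.*

PROPOSITION D. *For all $k,p>0$, all sufficiently large $n$, and all upward orders $<_1,<_2$ on $[n]^k$, every $<_1,<_2$-#-decreasing function assignment for $[n]^k$ satisfies $(*)$.*

By specializing the orders and restricting assignments, we see that D implies every form, and that every form implies one of the two forms of A.

Let SUB be ZFC together with the axioms "there is a $k$-subtle cardinal," one for each $k>0$.

MAIN THEOREM (Friedman). *The following are provable in* ZFC.

(a) *If there is a $k$-subtle cardinal for every $k$, then all forms of Propositions* A–D *hold, even with $\mathrm{ot}(k)$ in place of $k^k$.*

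(b) *Each form of Propositions* A–D *implies that* SUB *is consistent.*

For (a), we move a supposed counterexample to a subtle cardinal by compactness, and then extend both orders to well orderings. This makes the completion argument short, and no uniformization is needed.

The proof of (b) has four steps.

(1) Let the points of $N^k$ code terms built from symbols that search for least witnesses. Evaluating the terms coded in $A$ gives a decreasing assignment, to which Proposition A applies.

(2) A failed search is a positive record of a negative fact. Hence, on the values of terms, every formula is equivalent to a positive one. This gives least elements and strong indiscernibles.

(3) Use one search symbol to define membership, and let its test describe the least counterexample to comprehension. Then there is no counterexample.

(4) Keep the elements that are hereditarily the least codes of their extensions. They form a model of SUB.

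## 1. Subtle cardinals

Let $n>0$. A map $F:S_n(\lambda)\to S(\lambda)$ is *regressive* if $F(s)\subseteq\min(s)$ for all $s$. A set $B\subseteq\lambda$ is *$F$-homogeneous* if $F(s)$ and $F(t)$ agree below $\min(s\cup t)$ for all $s,t\in S_n(B)$. An infinite cardinal $\lambda$ is *$n$-subtle* if, for every regressive $F$, every closed unbounded subset of $\lambda$ contains an $F$-homogeneous set of size $n+1$.

Every $n$-subtle cardinal is strongly inaccessible [Ba75]. We use only that it is regular and uncountable.

LEMMA 1.1. *Let $n\ge k$, let $\lambda$ be $n$-subtle, and let $f:\lambda^k\to\lambda^k$. There is $E\in S_{n+1}(\lambda)$ such that $f$ has at most $\mathrm{ot}(k)$ regressive values on $E^k$.*

*Proof.* For $s=\{s_0<\dots<s_{n-1}\}$ and $\sigma\in[n]^k$, put $s_\sigma=(s_{\sigma_1},\dots,s_{\sigma_k})$. Choose pairwise distinct ordinals $\pi(\sigma),\pi(\sigma,y)<\lambda$, for $\sigma\in[n]^k$ and $y\in\lambda^k$. Let $C$ be the closed unbounded set of those $\alpha<\lambda$ that exceed all $\pi(\sigma)$ and all $\pi(\sigma,y)$ with $|y|<\alpha$. For $s\in S_n(C)$, put

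$$F(s)=\{\pi(\sigma):|f(s_\sigma)|<\min(s_\sigma)\}\ \cup\ \{\pi(\sigma,f(s_\sigma)):|f(s_\sigma)|<s_0\}.$$

For other $s$, put $F(s)=\emptyset$. Let $E=\{\beta_0<\dots<\beta_n\}\subseteq C$ be $F$-homogeneous.

Suppose that $x\in E^k$ omits $\beta_i$, and that $x'$ results from $x$ by changing every $\beta_{i+1}$ to $\beta_i$. Then $x=s_\sigma$ and $x'=t_\sigma$ for some $\sigma$, where $s=E\setminus\{\beta_i\}$ and $t=E\setminus\{\beta_{i+1}\}$. Homogeneity gives:

(i) $|f(x)|<\min(x)$ if and only if $|f(x')|<\min(x')$;

(ii) for $|y|<\beta_0$, $f(x)=y$ if and only if $f(x')=y$.

Such moves lead from any $x\in E^k$ to the tuple $x^0$ of the same order type whose coordinates form an initial segment of $E$. If $|f(x)|<\min(x)$, then $|f(x^0)|<\beta_0$ by (i), and so $f(x)=f(x^0)$ by (ii). There are only $\mathrm{ot}(k)$ tuples $x^0$. □

## 2. Completing function assignments

In this part, $<_1$ and $<_2$ are well orderings of $X^k$, and $U$ is $<_1,<_2$-#-decreasing. The words "first," "last," "below," and "initial segment" refer to $<_1$.

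For functions $f,g$ on the same finite set, write $f\preceq g$ if $f=g$, or if $f(y)<_2g(y)$ at the first point $y$ where they differ. This is a linear ordering.

LEMMA 2.1. *Let $A\subseteq B\subseteq X^k$ be finite.*

(i) *If $A$ is an initial segment of $B$, then $U(A)\subseteq U(B)$.*

(ii) *In every case, $U(B){\restriction}A\preceq U(A)$.*

*Proof.* For (i), insert the points of $B\setminus A$ in increasing order. No inserted point is below a point already there, so each insertion extends the function.

For (ii), use induction on the size of $B\setminus A$. Let $x$ be its last point, and let $B'=B\setminus\{x\}$. It suffices to show that $U(B){\restriction}A\preceq U(B'){\restriction}A$.

Suppose that $U(B)$ and $U(B')$ differ on $B'$, first at $y$. By (i), $x<_1y$, so $y\in A$. Let $D=\{z\in B':z\le_1y\}$. By (i) again, $U(D)\subseteq U(B')$ and $U(D\cup\{x\})\subseteq U(B)$. Thus $y$ is the only point of $D$ at which $U(D)$ and $U(D\cup\{x\})$ differ. The decreasing condition gives $U(B)(y)<_2U(B')(y)$. □

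The next lemma is Friedman's completion argument [Fr98, 4.15–4.16], for well orderings.

LEMMA 2.2. *There is $f:X^k\to X^k$ such that every finite $A\subseteq X^k$ is contained in a finite $B$ with $U(B)\subseteq f$.*

*Proof.* We define $f$ by recursion along $<_1$. At stage $x$ we also show that every finite $A$ with last point $x$ is contained in a suitable $B$ with last point $x$.

Call a finite set $B$ of points below $x$ *correct* if $U(B)\subseteq f$. The empty set is correct, and by induction every finite set of points below $x$ lies in a correct set. Let $f(x)$ be the $<_2$-least value of $U(B\cup\{x\})(x)$ for correct $B$. Suppose it is attained at $B_0$.

Given $A$ with last point $x$, take a correct $B\supseteq B_0\cup(A\setminus\{x\})$. By Lemma 2.1(i), $U(B\cup\{x\})$ agrees with $f$ on $B$, and $U(B_0\cup\{x\})$ agrees with $f$ on $B_0$. Lemma 2.1(ii) then gives $U(B\cup\{x\})(x)\le_2f(x)$. Equality holds by minimality, so $U(B\cup\{x\})\subseteq f$. □

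## 3. Proofs from subtle cardinals

THEOREM 3.1. *If there is an $n$-subtle cardinal for every $n$, then all forms of Propositions* A–D *hold with the bound $\mathrm{ot}(k)$.*

*Proof.* It suffices to treat D. Fix $k,p$, and let $\lambda$ be $\max(k,p)$-subtle.

A *counterexample* on a linear ordering $X$ consists of upward orders $<_1,<_2$ on $X^k$ and a $<_1,<_2$-#-decreasing assignment $U$ that violates $(*)$ with the bound $\mathrm{ot}(k)$. A triple $(<_1,<_2,U)$ is a counterexample exactly when its restrictions to all finite subsets of $X$ are counterexamples.

Suppose that D fails for $k,p$ with this bound. Then every finite subset of $\lambda$ carries a counterexample, and only finitely many. By compactness we can choose one on each finite subset, compatibly with restriction. Their union is a counterexample $(<_1,<_2,U)$ on $\lambda$.

Every infinite sequence in $\lambda^k$ has an infinite subsequence that is nondecreasing in each coordinate. Hence upward orders on $\lambda^k$ are well founded. Extend $<_1$ and $<_2$ to well orderings, by listing points in order of rank. Enlarging the orders preserves the decreasing condition, so Lemma 2.2 applies and gives $f:\lambda^k\to\lambda^k$.

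By Lemma 1.1, there is a $p$-element set $E$ such that $f$ has at most $\mathrm{ot}(k)$ regressive values on $E^k$. A finite $B\supseteq E^k$ with $U(B)\subseteq f$ shows that our triple is not a counterexample. □

## 4. The independence proof

Throughout this part we work in ZFC and assume Proposition A, in either of its forms.

For tuples, $\bar a<\bar b$ means that every coordinate of $\bar a$ is less than every coordinate of $\bar b$. When a set $E=\{e_0<e_1<\cdots\}$ is given, $\bar e,\bar e',\dots$ denote strictly increasing tuples from $E$, of the length required by the context.

### 4.1. Existence of structures with partial search functions

We use countable languages with $<$, $=$, and symbols $f(\bar x;z)$ for partial functions, where $\bar x$ is nonempty. Formally these languages are relational. The atomic formulas are $x<y$, $x=y$, and $f(\bar x;z)=y$, with variables in all places.

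A formula is *positive* if it is built from atomic formulas by $\wedge$, $\vee$, and bounded quantifiers $\exists y<x$. The truth of a positive formula at $\bar a<b$ depends only on the part of the structure below $b$. It remains true when points and atomic facts are added.

A *search language* is such a language in which

- each symbol $f(\bar x;z)$ is assigned a positive formula $\theta_f(\bar x,y)$, called its *test*;
- each positive formula $\theta(\bar x,y)$, with $\bar x$ nonempty, is the test of a symbol $f_\theta$.

A test may mention any symbols, including the one to which it is assigned.

The *terms* over a linearly ordered set $Y$ are generated as follows. Each element of $Y$ is a term. If $\bar t$ is a tuple of terms of the right length, and $b\in Y$ exceeds every element of $Y$ occurring in $\bar t$, then $f(\bar t;b)$ is a term.

Let $\mathrm{fld}(t)$ be the set of elements of $Y$ occurring in $t$. Its maximum is the *height* of $t$. The notation $t(\bar e)$ lists $\mathrm{fld}(t)$ in increasing order, and $t(\bar e')$ is the result of substituting $\bar e'$ for $\bar e$.

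The following lemma is our only use of Proposition A.

LEMMA 4.1. *Every search language has a linearly ordered structure $\mathcal N$, with a subset $E=\{e_0<e_1<\cdots\}$, satisfying the following.*

(Search) *If $f(\bar a;b)$ is defined, then $\bar a<b$, and $f(\bar a;b)$ is the least $y\le b$ such that $\theta_f(\bar a,y)$ or $y=b$.*

(Terms) *Every term over $E$ has a value.*

(Regr) *If the value of $t(\bar e)$ is less than $\min(\bar e)$, then it is less than $e_0$, and it is the value of every $t(\bar e')$.*

*Proof.* These conditions are first order sentences with constants $e_i$. By compactness, it suffices to obtain (Search), together with finitely many instances of (Terms) and (Regr).

Fix a nonempty finite list of terms, closed under subterms, that includes those in the given instances. Let $\mathcal T$ be the set of terms over $N$ obtained from listed terms by order-preserving substitution of integers for constants.

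*Coding.* Let $q$ bound both the length of the list and the number of constants in any listed term. Put $k=2q$. Each finite $S\subseteq N$ is the field of at most $q$ terms of $\mathcal T$.

If $S$ has between $2$ and $q$ elements, then at least $2^q$ tuples in $N^k$ begin with $\max S$ and have $S$ as their set of coordinates. Indeed, we can list $S$ in the first $q$ places and fill the others freely from $S$. If $S=\{a\}$, then the only term with field $S$ is $a$.

So there is a one-one map $t\mapsto\langle t\rangle$ from $\mathcal T$ into $N^k$ such that $\langle t\rangle$ begins with the height of $t$ and has $\mathrm{fld}(t)$ as its set of coordinates. In particular, $\langle a\rangle=(a,\dots,a)$.

*Evaluation.* Let $A\subseteq N^k$ be finite, and put $X_A=\{a\in N:\langle a\rangle\in A\}$. A term $t\in\mathcal T$ of height $b$ is *present* in $A$ if

$$\langle t\rangle\in A\quad\text{and}\quad(\mathrm{fld}(t)\setminus\{b\})^k\subseteq A.$$

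If $f(\bar t;b)$ is present, then each $t_i$ is present, and $\mathrm{fld}(t_i)\subseteq X_A$. By recursion on height we define numbers $v_A(t)$ for present $t$, and a structure $\mathcal N_A$ on $X_A$ with the usual ordering.

(i) $v_A(a)=a$.

(ii) $v_A(f(\bar t;b))$ is the least $y<b$ in $X_A$ with $\mathcal N_A\models\theta_f(v_A(\bar t),y)$. If there is none, it is $b$.

(iii) For $\bar a,b,y$ in $X_A$, the fact $f(\bar a;b)=y$ holds in $\mathcal N_A$ if and only if some present term $t=f(\bar t;b)$ has $v_A(\bar t)=\bar a$ and $v_A(t)=y$.

Each $v_A(t)$ is either the height of $t$ or a smaller element of $X_A$. Thus the arguments in (ii) lie in $X_A$ and are below $b$. So (ii) consults only the part of $\mathcal N_A$ below $b$, and this part is determined by terms of smaller height. Hence the recursion is legitimate. By construction, $\mathcal N_A$ satisfies (Search).

For $x\in A$, define

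$$U(A)(x)=\begin{cases}\langle v_A(t)\rangle&\text{if }x=\langle t\rangle,\ t\text{ is present in }A,\text{ and }v_A(t)<|x|,\\ x&\text{otherwise.}\end{cases}$$

Then $U(A):A\to A$, and $|U(A)(\langle t\rangle)|=v_A(t)$ for every present $t$. Also, $U(A)(x)$ depends only on $x$ and on $\{z\in A:|z|<|x|\}$.

*$U$ is both #-decreasing and lex #-decreasing.* Let $B=A\cup\{x\}$. Suppose that $U(A)$ and $U(B)$ differ at $y\in A$, with $b=|y|$ least. By the last remark, $|x|<b$. Both functions fix all tuples that are not codes, so $y=\langle t\rangle$ for some $t$. Hence $y$ begins with $b$, and $x<_{\rm lex}y$.

Terms present in $A$ are present in $B$, and those of height less than $b$ keep their values, by the choice of $b$. So every point and atomic fact of $\mathcal N_A$ below $b$ belongs to $\mathcal N_B$. There are two cases.

*Case* 1. $U(A)(y)=y$. Then $U(B)(y)=\langle v\rangle$ for some $v<b$.

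*Case* 2. $t=f(\bar t;b)$ is present in $A$, and $v_A(t)<b$. We have $v_A(\bar t)=v_B(\bar t)$, and $\theta_f$ is positive, so $v_A(t)$ still passes the test in $\mathcal N_B$. Hence $v_B(t)\le v_A(t)$. The inequality is strict because the functions differ at $y$.

In both cases $U(B)(y)$ has a smaller maximum and a smaller first coordinate than $U(A)(y)$, as required.

*Conclusion.* For any $p$, Proposition A gives $A$ and a $p$-element set $D$ such that $D^k\subseteq A$ and $U(A)$ has at most $k^k$ regressive values on $D^k$. Then $D\subseteq X_A$. Every term $t\in\mathcal T$ over $D$ is present, and has the value $v_A(t)$ in $\mathcal N_A$.

For each listed term $t$, color each increasing tuple $\bar d$ from $D$ by the value of $t(\bar d)$ if that value is less than $\min(\bar d)$, and by an extra color otherwise. A numerical color $v$ yields the regressive value $\langle v\rangle$. So there are at most $k^k+1$ colors, however large $p$ is.

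By the finite Ramsey theorem, for large $p$ there is a subset of $D$ of any prescribed finite size that is homogeneous for all these colorings. Let its elements, in increasing order, interpret $e_0,e_1,\dots$ as far as needed. Then $\mathcal N_A$ satisfies the given instances. □

### 4.2. Existence of structures with strong indiscernibles and least elements

Fix $\mathcal N$ and $E$ as in Lemma 4.1. Let $H$ be the substructure consisting of the values of terms over $E$. Then $E$ is cofinal in $H$. By (Terms), if $\bar a$ is in $H$, then $f(\bar a;b)$ is defined and lies in $H$ for all sufficiently large $b\in E$.

Positive formulas are evaluated in $\mathcal N$ unless we say otherwise. For a positive formula $\theta(\bar x)$, we form $f_\theta$ by treating $y$ as a dummy variable. By (Search),

$$\text{if }f_\theta(\bar a;b)\text{ is defined, then}\quad f_\theta(\bar a;b)=b\iff\neg\theta(\bar a).\tag{1}$$

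LEMMA 4.2. *Let $\theta(\bar x,\bar y)$ be positive, with $\bar x,\bar y$ nonempty.*

(i) *Let $\bar a$ be in $H$ and $e\in E$. If $\theta(\bar a,\bar y)$ has a solution $\bar y<e$ in $\mathcal N$, then it has a lexicographically least such solution, and this lies in $H$.*

(ii) *If $\theta(\bar e,\bar y)$ has a solution $\bar y<\bar e$ in $\mathcal N$, then a single tuple $\bar c<e_0$ in $H$ satisfies $\theta(\bar e',\bar c)$ for all $\bar e'$.*

*Proof.* Let $\bar y=(y_1,\dots,y_r)$, and let $\theta_i(\bar x,z,y_1,\dots,y_i)$ be the positive formula

$$(\exists y_{i+1},\dots,y_r<z)\,(\bar y<z\wedge\theta(\bar x,\bar y)).$$

Choose terms with values $\bar a$. Choose $b_1<\dots<b_r$ in $E$, above $e$ and above the heights of these terms. Put

$$c_i=f_{\theta_i}(\bar a,e,c_1,\dots,c_{i-1};b_i).$$

Each $c_i$ is the value of a term. By (Search), it is the least $i$th coordinate of a solution below $e$ that begins with $c_1,\dots,c_{i-1}$. This proves (i).

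For (ii), take $\bar a=\bar e$ and $e=\min(\bar e)$. Then $c_i$ is the value of a term $t_i(\bar e,b_1,\dots,b_i)$, and $c_i<\min(\bar e)$. By (Regr), $c_i<e_0$, and $c_i$ is unchanged when $(\bar e,\bar b)$ is replaced by any increasing tuple $(\bar e',\bar b')$ from $E$. In particular,

$$f_{\theta_r}(\bar e',\min(\bar e'),c_1,\dots,c_{r-1};b'_r)=c_r<b'_r.$$

So $\theta(\bar e',\bar c)$ holds by (Search). □

Applying (ii) to $y<e_1$, we see that $H$ has an element below $e_0$. Using it as a dummy parameter, we may assume in this section that parameter lists are nonempty.

LEMMA 4.3. *Let $\bar a$ be in $H$.*

(i) *For positive $\theta$, the truth value of $\theta(\bar a,\bar e)$ is the same for all $\bar e>\bar a$.*

(ii) *For each symbol $f$, $f(\bar a;b)$ is defined for every $b>\bar a$ in $E$.*

*Proof.* Suppose that (i) fails. Comparing two offending tuples with a third above both, we obtain $\bar a<\bar e<\bar e'$ with opposite truth values. Say that $\theta(\bar a,\bar e)$ holds and $\theta(\bar a,\bar e')$ fails. The other case is treated in the same way.

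By (1), for large $b\in E$ the tuple $\bar a$ is a solution of the positive formula

$$\theta(\bar y,\bar e)\ \wedge\ f_\theta(\bar y,\bar e';b)=b.$$

By Lemma 4.2(ii), one tuple $\bar c$ solves this formula for all choices of $\bar e<\bar e'<b$. By (1), we have $\theta(\bar c,\bar e)$ and $\neg\theta(\bar c,\bar e')$ whenever $\bar e<\bar e'$. Three tuples $\bar e<\bar e'<\bar e''$ now make $\theta(\bar c,\bar e')$ both false and true. This proves (i).

For (ii), apply (i) to the formula $f(\bar a;z)=z\vee(\exists y<z)\,f(\bar a;z)=y$. It holds for all sufficiently large $z\in E$. □

We now translate arbitrary formulas into positive ones. Regard a formula as constructed from quantifier-free positive formulas by $\wedge$, $\neg$, and quantifier blocks $\exists\bar y$. The *depth* of the construction is $0$ at the start. It is the maximum of the two depths at a conjunction, and it increases by $1$ at a negation or a block.

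For $\varphi(\bar x)$ with a construction of depth $d$, define a positive formula $\varphi^*(\bar x,z_1,\dots,z_d)$ as follows. For the starting formulas, $\varphi^*=\varphi$. Further,

$$\begin{aligned}
(\varphi\wedge\psi)^*&\quad\text{is}\quad\varphi^*\wedge\psi^*,\\
(\neg\varphi)^*&\quad\text{is}\quad f_{\varphi^*}(\bar x,z_1,\dots,z_d;z_{d+1})=z_{d+1},\\
(\exists\bar y\,\varphi)^*&\quad\text{is}\quad(\exists\bar y<z_1)\,\varphi^*(\bar x,\bar y,z_2,\dots,z_{d+1}).
\end{aligned}$$

LEMMA 4.4. *For all $\bar a$ in $H$ and all $\bar e>\bar a$,*

$$H\models\varphi(\bar a)\iff\mathcal N\models\varphi^*(\bar a,\bar e).$$

*Proof.* Use induction on the construction. The starting formulas and conjunctions are immediate. Negations follow from (1) and Lemma 4.3(ii).

Suppose that $(\exists\bar y\,\varphi)^*(\bar a,\bar e)$ holds. By Lemma 4.2(i), there is a witness $\bar c<\bar e$ in $H$. By induction, $H\models\varphi(\bar a,\bar c)$.

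Conversely, suppose that $H\models\varphi(\bar a,\bar c)$. By induction, $(\exists\bar y\,\varphi)^*(\bar a,\bar e)$ holds when $\bar e$ is above both $\bar a$ and $\bar c$. By Lemma 4.3(i), it holds for every $\bar e>\bar a$. □

Call a linearly ordered structure with distinguished elements $e_0<e_1<\cdots$ *good* if it satisfies the following two schemes. The formulas in them have no constants, and $\bar a$ may be empty.

(Ind) If $\bar a<\bar e$ and $\bar a<\bar e'$, then $\varphi(\bar a,\bar e)\leftrightarrow\varphi(\bar a,\bar e')$.

(Least) Every nonempty set definable from $\bar a$ has a least element. If $\bar a<e_i$, then this element is less than $e_i$.

LEMMA 4.5. *$H$ is good.*

*Proof.* For (Ind), append to $\bar e$ and to $\bar e'$ a tuple from $E$ above both, and apply Lemma 4.3(i) to $\varphi^*$.

For (Least), suppose that $H\models\exists y\,\varphi(\bar a,y)$, and take any $e_i>\bar a$ and any $\bar e>e_i$. By Lemma 4.4, $\varphi^*(\bar a,y,\bar e)$ has a solution $y<e_i$ in $\mathcal N$. By Lemma 4.2(i), it has a least one, which lies in $H$. By Lemma 4.4 again, this is the least solution of $\varphi(\bar a,y)$ in $H$. □

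### 4.3. Existence of a membership relation with comprehension

We now consider structures $(M,<,\varepsilon)$, where $\varepsilon$ is a binary relation. If $u\mathrel\varepsilon c$, we call $u$ a *member* of $c$. A *membership structure* is a good structure of this kind in which $u\mathrel\varepsilon c$ implies $u<c$.

LEMMA 4.6. *Let $\varphi(u)$ be a formula in $<,\varepsilon$ with only $u$ free. There is a membership structure $M$ with an element whose members are exactly the $u<e_0$ such that $M\models\varphi(u)$.*

*Proof.* Fix a construction of $\neg\varphi$ from atomic formulas. Let $d$ be its depth, and put $n=d+1$.

Start with one function symbol $g$ having $2n$ arguments. Close off, in $\omega$ steps, under adding a new symbol $f_\theta$ with test $\theta$ for each positive formula $\theta(\bar x,y)$. To obtain a search language, it remains to choose the test of $g$.

Let $\prec$ order $n$-tuples first by their maxima and then lexicographically. For $n$-tuples $\bar u,\bar c$, define

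$$\bar u\mathrel\varepsilon\bar c\iff\bar u<c_1\ \wedge\ g(\bar u,c_1,\dots,c_d;c_n)=c_n.$$

The relations $\prec$, $\varepsilon$, and equality of $n$-tuples are expressed by quantifier-free positive formulas. In $\neg\varphi$, replace each variable by an $n$-tuple of variables, and replace $<,\varepsilon,=$ by these three formulas. The resulting formula $\psi(\bar u)$ has a construction of the same depth $d$.

Let the test of $g$ be

$$\psi^*(\bar u,z_1,\dots,z_d),$$

with $y$ a dummy variable. This is a legitimate definition: the string $\psi^*$ is formed from the symbol $g$, without reference to its test.

Take $\mathcal N$ and $H$ for this search language, and let $M=(H^n,\prec,\varepsilon)$. Clearly $\bar u\mathrel\varepsilon\bar c$ implies $\bar u\prec\bar c$.

Let $0$ be the least element of $H$. As distinguished elements of $M$ take $\hat e_i=(0,\dots,0,e_i)$. Then $\hat e_i$ is uniformly definable from $e_i$, and

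$$\bar u\prec\hat e_i\iff\bar u<e_i.$$

So (Ind) passes from $H$ to $M$. So does (Least): minimize the maximum of a tuple, and then each coordinate in turn.

Finally, let $\bar c=(e_0,\dots,e_d)$. All its members are below $\hat e_0$. If $\bar u\prec\hat e_0$, then $g(\bar u,e_0,\dots,e_{d-1};e_d)$ is defined, by Lemma 4.3(ii). Hence (Search) and Lemma 4.4 give

$$\bar u\mathrel\varepsilon\bar c\iff\mathcal N\models\neg\psi^*(\bar u,e_0,\dots,e_{d-1})\iff H\models\neg\psi(\bar u)\iff M\models\varphi(\bar u).\qquad\square$$

LEMMA 4.7. *There is a membership structure that satisfies, for every formula $\psi(u,\bar p)$ in $<,\varepsilon$,*

(Comp) $\quad\forall a,\bar p\ \exists c\ \forall u\,\bigl(u\mathrel\varepsilon c\leftrightarrow(u\le a\wedge\psi(u,\bar p))\bigr).$

*Proof.* All requirements are first order sentences with constants $e_i$. By compactness, it suffices to obtain (Comp) for finitely many formulas $\psi_1,\dots,\psi_m$. Let $\varphi(u)$ say:

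> (Comp) fails for one of $\psi_1,\dots,\psi_m$; and for the first such $\psi_j$, and the lexicographically least $(a,\bar p)$ at which it fails, we have $u\le a$ and $\psi_j(u,\bar p)$.

This is a finite disjunction over $j$, with only $u$ free. Take $M$ from Lemma 4.6.

Suppose that (Comp) fails in $M$ for some $\psi_j$, with $j$ least. By (Least), the lexicographically least failure $(a,\bar p)$ exists. It is definable without parameters, so $a<e_0$. The element provided by Lemma 4.6 therefore has as members exactly the $u\le a$ with $\psi_j(u,\bar p)$. So $(a,\bar p)$ is not a failure, which is a contradiction. □

### 4.4. Existence of a model of ZFC with subtle cardinals

Fix $M$ as in Lemma 4.7. Definability refers to $(M,<,\varepsilon)$. By (Least),

$$\text{an element definable from parameters below }e_i\text{ is itself below }e_i.\tag{2}$$

Call $c$ *canonical* if no smaller element has the same members. Let $V$ consist of those $c$ for which there is $t$ such that

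- $c$ is a member of $t$;
- every member of $t$ is canonical;
- every member of a member of $t$ is a member of $t$.

Then $V$ is definable without parameters. Its elements are canonical, and their members lie in $V$.

LEMMA 4.8. *Every bounded subset of $V$ definable with parameters is the set of members of an element of $V$. Moreover, $(V,\varepsilon)$ satisfies* ZFC.

*Proof.* Let $Y\subseteq V$ be bounded and definable. By (Comp) and (Least), there is a canonical $c$ whose members form $Y$. By (Comp), some $t$ has as members exactly $c$ and the elements of $V$ below $c$. This $t$ witnesses that $c\in V$. So the first assertion holds.

We now check the axioms. If an axiom fails, its least counterexample is definable without parameters. So by (2) we may assume that the given sets and parameters are below $e_0$.

*Extensionality.* Elements of $V$ are canonical and have all their members in $V$.

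*Foundation.* The $<$-least member of a nonempty set is $\varepsilon$-minimal in it.

*Empty set, pairing, union, separation.* The required collections are bounded and definable.

*Choice.* Given a set of pairwise disjoint nonempty sets, collect the $<$-least member of each. This collection is bounded and definable.

*Infinity.* The elements of $V$ below $e_0$ form a set. By (2), it contains $\emptyset$ and is closed under $x\mapsto x\cup\{x\}$.

*Replacement.* Let $a<e_0$, and let a function on the members of $a$ be definable from parameters below $e_0$. By (2), all its values are below $e_0$. So they form a set.

*Power set.* Let $a<e_0$. It suffices to show that every subset of $a$ in $V$ is below $e_0$. Suppose not. By (Ind), for each $i$ there is such a subset that is $\ge e_i$. Let $s_i$ be the least one. By (2), $s_0<e_1\le s_1$.

The assertion $x\mathrel\varepsilon s_i$ is a fixed formula about $x,a,e_i$. So by (Ind), $s_0$ and $s_1$ have the same members below $e_0$. All their members are below $a$, so $s_0=s_1$ by extensionality. This is a contradiction. □

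LEMMA 4.9. *For each $k>0$, $(V,\varepsilon)$ satisfies that there is a $k$-subtle cardinal.*

*Proof.* Set theoretic notions now refer to $V$, and we write $\in$ for $\varepsilon$. The symbol $<$ still denotes the ordering of $M$.

By Lemma 4.8, the ordinals $\alpha<e_i$ form a set $\kappa_i$. It is transitive, and hence an ordinal. By (2), it contains $0$, and with each $\alpha$ it contains the least cardinal greater than $\alpha$. So $\kappa_i$ is an infinite cardinal. It is uniformly definable from $e_i$, so (2) gives $\kappa_i\in\kappa_j$ for $i<j$.

Suppose that no $\kappa_i$ is $k$-subtle. Let $(C_i,F_i)$ be the $<$-least pair in $V$ that witnesses this for $\kappa_i$. Thus $C_i$ is closed unbounded in $\kappa_i$, the map $F_i:S_k(\kappa_i)\to S(\kappa_i)$ is regressive, and $C_i$ has no $F_i$-homogeneous subset of size $k+1$. These pairs are uniformly definable from $e_i$. Put $j=k+1$.

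Let $i<j$. Every $\alpha\in\kappa_i$ is below $e_i$, so (Ind) gives $\alpha\in C_i\leftrightarrow\alpha\in C_j$. Hence $C_j\cap\kappa_i=C_i$ is unbounded in $\kappa_i$. Since $C_j$ is closed, $\kappa_i\in C_j$. Therefore

$$B=\{\kappa_0,\dots,\kappa_k\}\subseteq C_j.$$

Let $s,t\in S_k(B)$, let $\kappa_i=\min(s\cup t)$, and let $\alpha\in\kappa_i$. The assertion $\alpha\in F_j(s)$ is a formula about $\alpha$ and an increasing tuple, consisting of the $e_l$ with $\kappa_l\in s$, followed by $e_j$. The assertion $\alpha\in F_j(t)$ is the same formula about $\alpha$ and the corresponding tuple for $t$.

Both tuples lie above $\alpha$, so the assertions are equivalent by (Ind). Thus $B$ is $F_j$-homogeneous, contrary to the choice of $(C_j,F_j)$. □

THEOREM 4.10. *It is provable in* ZFC *that each form of Propositions* A–D *implies the consistency of* SUB.

*Proof.* Each form implies one of the two forms of Proposition A. From either of these we have constructed a model $(V,\varepsilon)$ of SUB, by Lemmas 4.8 and 4.9. □

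Theorems 3.1 and 4.10 prove the Main Theorem. The metamathematical consequences follow as in [Fr98].

COROLLARY. *Let $P$ be any form of Propositions* A–D.

(i) *$P$ is not provable from any consistent set of theorems of* SUB *that implies* ZFC. *In particular, if* SUB *is consistent, then it does not prove $P$.*

(ii) *Every extension of* ZFC *that proves $P$ interprets* SUB.

(iii) *If* ZFC + *"for every $k$ there is a $k$-subtle cardinal" is consistent, then $P$ is independent of* ZFC.

*Proof.* For (i), suppose that such a set proves $P$, and let $T$ be a finite subset that does so. By Theorem 4.10, ZFC + $T$ proves Con(SUB). Now ZFC verifies that the finitely many sentences of $T$ are theorems of SUB. So the consistent theory ZFC + $T$ proves its own consistency, contrary to Gödel's second incompleteness theorem.

For (ii), the extension proves Con(SUB). The formalized completeness theorem then provides an interpretation.

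For (iii), combine (i) with Theorem 3.1. □
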